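# Normal Approximation and Edgeworth Expansions for Linear Statistics of Binary Matrices with Arbitrary Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the null hypothesis, a linear rank statistic is a linear function of a uniformly distributed 0–1 matrix whose row and column sums all equal one. We prove a central limit theorem for such functions with no condition at all on the row and column sums. If the coefficients are bounded by one and the matrix has $N$ rows and columns in total, it suffices that the standard deviation $\sigma$ exceeds $\exp\{K(\log\log N)^2\}$. For a large class of margins, which contains every P-stable family, we obtain the rate $N^{o(1)}/\sigma$, which is optimal up to the factor $N^{o(1)}$. For this class we also characterize the validity of Edgeworth expansions of every order. The proofs rest on an exact decomposition of the law of two independent matrices into uniform distributions on discrete cubes.

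## 1. Introduction

Let $\Omega$ be the set of all $m\times n$ matrices with entries 0 and 1, row sums $r_1\ge\dots\ge r_m$ and column sums $s_1,\dots,s_n$. We assume $m,n\ge2$ and $\Omega\neq\emptyset$, and put $N=m+n$. Let $X$ be uniformly distributed on $\Omega$, and let $A=(a_{ij})$ be a real matrix with $|a_{ij}|\le1$. We study
$$T_A=\sum_{i,j}a_{ij}X_{ij},\qquad \mu_A=ET_A,\qquad \sigma_A^2=\operatorname{Var}T_A>0 .$$
We write $F_A$ for the distribution function of $(T_A-\mu_A)/\sigma_A$ and $\Phi$ for the standard normal one.

If all margins equal one, $T_A$ is the general linear rank statistic. Hoeffding (1951) proved its asymptotic normality, and the theorem of Bolthausen (1984) implies
$$\sup_z|F_A(z)-\Phi(z)|\le C/\sigma_A. \tag{1.1}$$
Schneller (1989) established Edgeworth expansions under smoothness conditions of the kind introduced by Bickel and Robinson (1982).

Other margins arise when row and column effects in a binary table are eliminated by conditioning. The standard example is the model of Rasch (1960), in which the conditional test for an interaction proportional to $A$ is based on $T_A$. Its null distribution is usually simulated [Besag and Clifford (1989)]. In the language of graphs, $T_A$ is a weighted edge count in a random bipartite graph with given degrees.

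For general margins the symmetry on which Bolthausen's method rests is lost, and even $\mu_A$ and $\sigma_A$ have no simple formula. Barvinok (2010) proved a law of large numbers for sums over large sets of cells. Finer information has mostly come from asymptotic enumeration, which requires the margins to be sparse [McKay (1984)], nearly regular [Liebenau and Wormald (2023)], or dense and well separated from the boundary of the feasible region [Barvinok and Hartigan (2013), Isaev and McKay (2018)]. Central limit theorems are known for sparse graphs with given degrees [Barbour and Röllin (2019), Janson (2020)] and for conditioned Poisson tables [Duan, Lyu and Powell (2026)].

Our main result, Theorem 2.3, is a central limit theorem that holds uniformly over all margins. Theorem 2.5 extends (1.1), up to a factor $N^{o(1)}$, to a class of margins that allows every density and strongly unequal line sums. Theorem 2.8 gives Edgeworth expansions for that class.

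The method is as follows. Let $X'$ be an independent copy of $X$. The cells in which $X$ and $X'$ differ fall into alternating cycles, as in Kannan, Tetali and Vempala (1999) and Cooper, Dyer and Greenhill (2007). These cycles can be reversed independently, but they are far too long for a central limit theorem. In Section 4 we cut them into pieces which can still be reversed independently, exactly and not only approximately. The elementary move is the reversal of a segment, familiar as the 2-opt move of Croes (1958). Section 5 shows that all pieces are short. Conditionally, therefore, $T_A(X)-T_A(X')$ is a sum of small terms with independent signs.

We never estimate the fluctuation of the conditional variance. In Section 6 the mere existence of the representation gives a Riccati inequality for the cumulant generating function, and then a zero-free disc. The passage from a zero-free disc to normality follows the idea of Lebowitz, Pittel, Ruelle and Speer (2016) and Michelen and Sahasrabudhe (2019). Section 7 reduces arbitrary margins to the case already treated. There, and only there, we use the three-row inequality of Fu, Qin and Wang (2026).

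## 2. The results

For a bounded function $F$ let $\|F\|=\sup_z|F(z)|$ and $\Delta_yF(z)=F(z+y)-F(z)$. The modulus of smoothness of order $q$ is
$$w_q(F,\delta)=\sup_{|y|\le\delta}\|\Delta_y^qF\|.$$

Put $p_{ij}=P(X_{ij}=1)$ and $X_i=\{j:X_{ij}=1\}$. Given all rows other than $i$ and $k$, the columns of $X_i\triangle X_k$ are divided uniformly at random between these two rows, in prescribed numbers. Hence
$$p_{ij}-p_{kj}=E\Bigl(\frac{r_i-r_k}{|X_i\triangle X_k|}\,;\ j\in X_i\triangle X_k\Bigr), \tag{2.1}$$
so that $p_{ij}$ is nonincreasing in $i$.

We divide the rows into consecutive *classes*. The first class begins with row 1. If a class begins with row $i$, the next one begins with the first row $k$ such that $p_{ij}-p_{kj}>1/8$ for some $j$. Let $h$ be the number of classes.

Throughout, $K$ is a sufficiently large absolute constant, $Q$ is an integer with $Q\ge\max\{K,\log^2N\}$, and
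$$B(Q)=\exp\Bigl\{K\log Q\,\log\Bigl(2+\frac{\log N}{\log Q}\Bigr)\Bigr\}. \tag{2.2}$$

**2.3 Theorem.** *For all margins, all $A$ and all $Q$,*
$$\|F_A-\Phi\|\le KQ^{-1/2}+B(Q)/\sigma_A. \tag{2.4}$$

The first term disappears when $Q$ is at least the number of classes. Let $\gamma_j$ be the $j$th cumulant of $F_A$.

**2.5 Theorem.** *If $Q\ge h$, then*
$$\|F_A-\Phi\|\le B(Q)/\sigma_A. \tag{2.6}$$
*If in addition $\sigma_A\ge B(Q)$, then*
$$|\gamma_j|\le j!\,(K/Q)^{j-2}\qquad\text{for all } j\ge3. \tag{2.7}$$

Define polynomials $P_l$ by the formal identity
$$\exp\Bigl\{\sum_{j\ge3}\gamma_jz^jw^{j-2}/j!\Bigr\}=\sum_{l\ge0}P_l(z)w^l.$$
The Edgeworth expansion of order $k$ is $e_{k,A}=\sum_{l\le k}P_l(-d/dz)\Phi$.

**2.8 Theorem.** *Let $Q\ge h$ and $\delta=B(Q)/\sigma_A\le1$. For all $k,q\ge1$ there is a constant $C_{k,q}$, depending only on $k$ and $q$, such that*
$$\|F_A-e_{k,A}\|\le C_{k,q}\bigl\{w_q(F_A,\delta)+\delta^q+Q^{-k-1}\bigr\}, \tag{2.9}$$
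$$w_q(F_A,\delta)\le 2^q\|F_A-e_{k,A}\|+C_{k,q}\,\delta^q. \tag{2.10}$$

**2.11 Remarks.** (a) Take $Q$ of order $\log^2N$ in (2.4). With an absolute constant $K'$ we obtain, as $N\to\infty$ and uniformly over all margins,
$$\|F_A-\Phi\|=O(1/\log N)\qquad\text{if}\quad\sigma_A\ge\exp\{K'(\log\log N)^2\}.$$
If $\sigma_A\ge N^\varepsilon$, a small power of $N$ for $Q$ gives the error $O(N^{-\varepsilon'})$, where $\varepsilon'>0$ depends only on $\varepsilon$.

(b) We have $h=1$ if the row sums are equal or if all $p_{ij}\le1/8$. In general, Lemma 3.3 shows that $h\le C\log(2+\varrho)$. Here $\varrho$ is the factor by which $|\Omega|$ is multiplied when one unit is moved from $r_1$ to $r_m$. For P-stable families in the sense of Jerrum and Sinclair (1990) this factor is polynomial in $N$, so $h=O(\log N)$.

Whenever $h=N^{o(1)}$, the bound (2.6) is $N^{o(1)}/\sigma_A$. For integer matrices $A$ with $\sigma_A\ge1$, the function $F_A$ has a jump of at least $c/\sigma_A$. Thus the power of $\sigma_A$ cannot be improved.

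(c) Let $h=N^{o(1)}$ and $\sigma_A\ge N^\varepsilon$, and let $Q$ be a small power of $N$. For large $k$ and $q$, the terms $\delta^q$ and $Q^{-k-1}$ are smaller than any prescribed power of $N$. Up to these terms, Theorem 2.8 says that a condition of Bickel–Robinson type is necessary and sufficient for the expansion.

(d) We do not prove that $\sigma_A\to\infty$ alone implies asymptotic normality, nor that (1.1) holds for all margins. For permutation matrices, Bolthausen's bound is sharper than (2.6).

Below, $c$ and $C$ denote positive absolute constants which may change from one occurrence to the next. We often use without comment that $Q$ is large and $\log N\le Q^{1/2}$. The index $A$ is dropped.

## 3. Three lemmas on the margins

A *line* is a row or a column. A cell is identified with the two lines containing it.

The first lemma uses a crude form of the capacity inequality of Gurvits (2015). See Brändén, Leake and Pak (2023) for its application to tables.

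**3.1 Lemma.** *Let $X$ have a law on $\Omega$ proportional to $\prod w_{ij}^{X_{ij}}$, where $w_{ij}>0$. Let $\mathcal E$ be a set of cells whose rows and columns all belong to a set $U$ of $k$ lines. Then there is a product probability measure $\nu$ on $\{0,1\}^{\mathcal E}$ such that*
$$P(X_{\mathcal E}=x)\le2(N+1)^k\nu(x)\qquad\text{for all }x.$$

**Proof.** A polynomial is stable if it has no zero with all variables in the open upper half-plane. Differentiation and the substitution of a real number for a variable preserve stability, unless the result is zero [Wagner (2011), Lemma 2.4]. The same is therefore true of extracting a coefficient in one variable.

Let $f$ be stable, with nonnegative coefficients and degree at most $N$ in each of its $k$ variables. Then for every exponent vector $d$,
$$\inf_{z>0}f(z)/z^d\le(N+1)^k\,[z^d]f. \tag{3.2}$$
Indeed, for $k=1$ the roots are real, so the coefficients are log-concave and supported on an interval. If $d$ lies in that interval, choose $z$ so that the term of degree $d$ is largest. Otherwise the infimum is zero. The general case follows by treating one variable at a time.

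Attach a variable to each line, and put $d_i=r_i$ for rows and $d_j=m-s_j$ for columns. The normalizing constant $Z$ of the law is the coefficient of $z^d$ in $\prod_{(i,j)}(w_{ij}z_i+z_j)$. Let $f_1$ be the part of this product over $\mathcal E$. Let $f_2$ be the coefficient of $\prod_{u\notin U}z_u^{d_u}$ in the remaining part.

By (3.2) there is $z\in(0,\infty)^U$ with $f_1(z)f_2(z)\le2(N+1)^kZ\prod_{u\in U}z_u^{d_u}$. Let $\nu$ have the success probabilities $w_{ij}z_i/(w_{ij}z_i+z_j)$. Each term of $f_2(z)$ is at most $f_2(z)$, so
$$Z\,P(X_{\mathcal E}=x)\le\nu(x)f_1(z)f_2(z)\prod_{u\in U}z_u^{-d_u}.\qquad\square$$

For the next lemma let $\Omega(r')$ be the set of matrices with row sums $r'$ and the given column sums. With $\mathbf e_i$ the $i$th unit vector, put $\varrho(i,k)=|\Omega(r+\mathbf e_i-\mathbf e_k)|/|\Omega|$.

**3.3 Lemma.** *Let $i<k$ be rows whose class numbers differ by at least $3\alpha$, where $\alpha\ge1$ is an integer. Then*
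$$\varrho(k,i)\ge(17/16)^\alpha\qquad\text{and}\qquad P(X_k\not\subset X_i)\le N(16/17)^\alpha .$$

**Proof.** We first show that
$$\varrho(i,k)\varrho(k,l)\le\varrho(i,l)\qquad\text{for any rows }i\ne k\ne l. \tag{3.4}$$
Compare the pairs $(X,X')$ in $\Omega(r+\mathbf e_i-\mathbf e_k)\times\Omega(r+\mathbf e_k-\mathbf e_l)$ with those in $\Omega(r)\times\Omega(r+\mathbf e_i-\mathbf e_l)$, for a fixed value of $X+X'$. Such a pair is a colouring of the cells with sum one, red if the one belongs to $X$ and blue otherwise.

Suppose $i\ne l$. The excess of red over blue in the rows $i,k,l$ is $(1,-2,1)$ for the first kind of pair and $(-1,0,1)$ for the second. In all other lines it is zero. In every line except row $k$, match red with blue cells, leaving one cell over in each of the rows $i$ and $l$. Every colouring of either kind admits the same number of such matchings. It therefore suffices to count the colourings compatible with a fixed matching.

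The matching divides the cells into trails of even length. A closed trail, or a trail with both ends in row $k$, has two colourings and affects no excess. If one trail joins the two leftover cells, these have opposite colours, and there is no colouring of the first kind. Otherwise two trails lead from them to row $k$, and these have exactly one colouring of each kind. This proves (3.4) for $i\ne l$.

For $i=l$, leave both rows $i$ and $k$ unmatched. If $2p$ trails join them, the comparison reads $\binom{2p}{p+1}\le\binom{2p}{p}$.

Now let $i<k$, $u=|X_i\setminus X_k|$ and $v=|X_k\setminus X_i|$. Given the other rows, there are $\binom{u+v}{v}$ completions. Consequently
$$\varrho(k,i)\ge E\frac{u}{v+1},\qquad \varrho(i,k)\ge E\frac{v}{u+1}\ge\frac{P(v\ge1)}N .$$
If the class numbers differ by at least three, then $u-v=r_i-r_k\ge2$, and (2.1) gives $E\{(u-v)/(u+v)\}>1/8$. Since
$$\frac u{v+1}\ge1+\frac{u-v}{2(u+v)},$$
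we get $\varrho(k,i)\ge17/16$. Repeated use of (3.4) gives the first assertion. The second follows from $\varrho(i,k)\le1/\varrho(k,i)$. $\square$

A *wedge* consists of a line, its *centre*, and two distinct lines crossing it, its *ends*. The ends are ordered by their indices. A wedge has two cells.

A wedge is *good* if for some $\beta\in\{0,1\}$ both cells $e$ satisfy $P(X_e=\beta)\ge1/4$. We fix one such $\beta$ for each good wedge. The *type* of a good wedge records $\beta$, whether the centre is a row or a column, and the ordered list of the classes of its rows.

A *test family* is a set of $Q^2$ good wedges of one type, no two of which share a line. The four *chords* of two of its wedges are the cells formed by the centre of one and an end of the other. Different pairs of wedges have disjoint sets of chords. By the definition of the classes, every chord $e$ satisfies $P(X_e=\beta)\ge1/8$.

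Let $Y$ be the number of pairs in the family whose four chords all have the entry $\beta$. There are at most $2N^{3Q^2}$ test families.

Suppose that we fix the entries in some rows, possibly none, and delete these rows. The remaining matrices form a *reduced set* $\Omega'$, which is again the set of all binary matrices with certain margins. Classes, good wedges and types always refer to the uniform law on the original set $\Omega$. Put $\gamma=2^{-24}$.

**3.5 Lemma.** (a) *For every test family, the uniform law on $\Omega$ satisfies $P(Y\le2\gamma Q^4)\le e^{-cQ^4}$.*

(b) *Let $X,X'$ be independent, with a common law as in Lemma 3.1 on a reduced set. Suppose that a test family in the rows of this set has $EY\ge\gamma Q^4/2$. Then, with probability at least $1-e^{-cQ^4}$, it contains a pair whose four chords equal $\beta$ in both $X$ and $X'$.*

**Proof.** Apply Lemma 3.1 to the chords. Its factor $2(N+1)^{3Q^2}$ is absorbed by any bound of the form $e^{-cQ^4}$. Under $\nu$, the variable $Y$ is a sum of independent indicators. Denote their means by $\pi_l$.

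(a) Let $\mathcal F$ be the set of chords with $\nu(X_e=\beta)<1/32$. Suppose that $|\mathcal F|\ge Q^4/8$. By Hoeffding's inequality and Lemma 3.1, at most $|\mathcal F|/16$ of these chords equal $\beta$, except with $P$-probability $e^{-cQ^4}$. This contradicts the lower bound $|\mathcal F|/8$ for the mean.

Hence at least $Q^4/4$ pairs have $\pi_l\ge2^{-20}$, and $\sum\pi_l\ge4\gamma Q^4$. Another application of Hoeffding's inequality proves (a).

(b) If $\sum\pi_l\le\gamma Q^4/8$, then $P(Y\ge\gamma Q^4/4)\le e^{-cQ^4}$, which contradicts the hypothesis. So $\sum\pi_l^2\ge cQ^4$ by the Cauchy–Schwarz inequality. Under $\nu\otimes\nu$, the probability that no pair succeeds is at most $\exp(-\sum\pi_l^2)$. $\square$

We call a reduced set $\Omega'$ *$Q$-regular* if it has the following two properties.

- **(R1)** For all $X,X'\in\Omega'$, each connected component of the bipartite graph of cells with $X_e\ne X'_e$ meets at most $Q$ classes.
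- **(R2)** Every test family in the rows of $\Omega'$ has $EY\ge\gamma Q^4$ under the uniform law on $\Omega'$.

By Lemma 3.5(a), $\Omega$ itself is $Q$-regular if $h\le Q$.

## 4. The decomposition into cubes

Fix a reduced set $\Omega'$, and let $T$ be the linear statistic on its cells. For $|\theta|\le1$ let $X,X'$ be independent, each with law proportional to $e^{\theta T}$. We use $P_\theta$ and $E_\theta$ for this pair together with all auxiliary randomness. Put
$$S=T(X)+T(X'),\qquad D=T(X)-T(X').$$

**Configurations.** A cell with $(X_e,X'_e)=(1,0)$ is regarded as an arc from its row to its column. A cell with $(0,1)$ is an arc in the opposite direction. Every line $u$ has equally many incoming and outgoing arcs, and we call this number $\deg u$.

At each line $u$, number the incoming arcs and the outgoing arcs by $1,\dots,\deg u$. All these numberings are uniformly random and independent. The *node* $(u,\alpha)$ lies on $u$ and carries the two arcs with number $\alpha$. For a node $x$ on $u$ we put $\deg x=\deg u$. The lines of a node and of its two neighbours form a wedge.

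Nodes and arcs form disjoint directed cycles. An *interval* is a set of consecutive nodes, and distances are measured along the cycles. The *configuration* $\omega$ consists of $X$, $X'$ and the numberings. Its probability is proportional to
$$e^{\theta S}\prod_u\{(\deg u)!\}^{-2}. \tag{4.1}$$

We need three notions for a pair $\{x,y\}$ of distinct nodes of one cycle.

- The pair is *admissible* if both nodes lie on rows or both on columns, and $1/2\le\deg x/\deg y\le2$.
- Its *frame* is the set of cells formed by the line of $x$ or $y$ and the line of a neighbour of $x$ or $y$. It has at most eight cells.
- An admissible pair is a *site* if $x$ and $y$ lie on the same line, or if the four chords of their wedges have one and the same entry in both $X$ and $X'$.

In either case the four neighbours of a site lie on four distinct lines.

**The cutting procedure.** Order all possible nodes once and for all. The smallest node of a cycle is its *anchor*. Deleting two other nodes $x,y$ from the cycle leaves two paths. The one without the anchor is the *inner side* of $\{x,y\}$.

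Put
$$R=Q^{24},\qquad t_0=N^2,\qquad t_{j+1}=t_j^{0.9},$$
and let $J$ be the first index with $t_J<Q^{300}$. At the start, the anchors and their neighbours are declared *spent*. The procedure has levels $j=0,\dots,J-1$.

The *runs* of level $j$ are the intervals that remain after deleting the anchors and the nodes of all pairs accepted at earlier levels. If some run has more than $t_j$ nodes, the procedure halts. Otherwise each run is made a *group*, and $R$ rounds follow.

In a round, the groups which have at least $t_{j+1}$ nodes at its beginning are taken in the order of their smallest nodes. Each of them draws a uniformly random pair $\{x,y\}$ of its nodes, which is treated as follows.

1. If the pair is not admissible or contains a spent node, nothing happens.
2. Otherwise the pair is *tested*, and $x$, $y$ and their neighbours become spent.
3. Suppose that the tested pair is a site and that its frame is disjoint from the frames of all pairs tested earlier. Then it is *accepted* with probability
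$$\exp\Bigl\{-16-\theta\sum_{e\in\text{frame}}a_e(X_e+X'_e)\Bigr\}\in[e^{-32},1]. \tag{4.2}$$
4. If the pair is accepted, $x$ and $y$ are removed from the group. The rest is split into two groups, one consisting of the nodes on the inner side and one of the others.

The procedure does not alter $\omega$. Its *record* is the list of the pairs drawn and of the decisions taken.

**Cubes.** The inner sides of the accepted sites are nested or disjoint. Identify the two nodes of each accepted site. Each cycle then becomes a tree-like union of simple cycles, which we call *pieces*. Every accepted site is a cut vertex common to two pieces. The other nodes are called *ordinary*.

Choose a direction for each piece. At each accepted site, connect the arc arriving along either piece with the arc leaving along the other. Choose also which of the two nodes carries the passage to the inner side; the other node carries the passage back. If the two nodes lie on different lines, four cells of the frame are now arcs. Give the other four, in both matrices, the common entry which the chords had in $\omega$.

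The frames of accepted sites are disjoint, so no cell is used twice. Every line keeps its numbers of incoming arcs, of outgoing arcs and of cells with $X_e=X'_e=1$. We have therefore obtained a configuration for $\Omega'$, whose cycles have the same node sets as before.

Encode the choices by signs $\epsilon_v$, one for each piece and one for each accepted site. Different sign vectors give different configurations. The set of these configurations is the *cube* of $\omega$ and the record.

**4.3 Proposition.** *Given the record and the cube, the signs $\epsilon_v$ are independent and uniform under $P_\theta$. On the cube,*
$$D=\sum_vb_v\epsilon_v,\qquad S=g_0+\sum_{\{v,v'\}}g_{vv'}\epsilon_v\epsilon_{v'} \tag{4.4}$$
*with real coefficients. If no piece has more than $L/8$ ordinary nodes, then $|b_v|\le L$ and $\sum_{v'}|g_{vv'}|\le L$ for all $v$.*

**Proof.** Let $\omega'$ belong to the cube of $\omega$. We claim that, with the same record, the procedure passes through the same groups, spent nodes and tested frames for $\omega'$ as for $\omega$. This follows by induction over the steps from four observations.

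(i) By the rule on spent nodes, a node of a tested pair is adjacent neither to an anchor nor to a node of another tested pair. So the nodes of a tested pair which is not accepted have the same neighbours in $\omega'$ as in $\omega$. An accepted pair keeps its set of four neighbours. In both cases the frame and the newly spent nodes are unchanged.

(ii) Suppose that the frame of a tested pair is disjoint from all earlier tested frames. Then it is disjoint from the frame of every other accepted pair, earlier or later. If the pair is not accepted, $X+X'$ is thus unchanged on its frame. This preserves both the property of being a site and the number (4.2). If the pair is accepted, it is a site in $\omega'$ by construction.

(iii) The inner side of an accepted site has the same node set in $\omega'$, because it is one side of a cut vertex. Hence the groups are split in the same way.

(iv) Delete the anchors and the sites accepted before level $j$. Each remaining arc of $\omega'$ is either an arc of $\omega$ up to direction, or joins a later site to one of its neighbours. In both cases its two nodes lie in one run of $\omega$. Thus every run of $\omega'$ is contained in a run of $\omega$. The deleted nodes are pairwise nonadjacent in both configurations, so the numbers of runs agree. Hence the runs have the same node sets.

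It follows that the probabilities of all draws and all rejections are constant on the cube. The matrix $X+X'$ varies only on the accepted frames. There the factors (4.2) cancel the variation of (4.1). So the joint probability of configuration and record is constant on the cube. Since $\omega'$ has the same pieces as $\omega$, it has the same cube. This proves the first assertion.

The pair $(X_e,X'_e)$ depends on at most two signs, that of a piece and that of a site on this piece. Changing all signs reverses all arcs, and so interchanges $X$ and $X'$. Hence $X_e-X'_e$ is an odd and $X_e+X'_e$ an even function of two signs, which gives (4.4).

Each cell contributes at most 1 in absolute value to a coefficient $b_v$ or $g_{vv'}$. The sign of a site affects at most eight cells. A piece with $l$ ordinary nodes has at most $l$ sites, so its sign affects at most $4l$ cells. $\square$

## 5. The size of the pieces

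Put $L=L(Q)=8\{(R+1)^JQ^{300}+1\}$. Since $J\le C\log(2+\log N/\log Q)$, we have
$$\log L\le C\log Q\,\log(2+\log N/\log Q). \tag{5.1}$$

**5.2 Proposition.** *Let $\Omega'$ satisfy* (R1), *let $|\theta|\le1$, and suppose that $E_\theta Y\ge\gamma Q^4/2$ for all test families in the rows of $\Omega'$. Then, with probability at least $1-e^{-Q^2}$, no piece has more than $L/8$ ordinary nodes.*

Lemma 3.5 will supply many sites. The difficulty is that many groups may compete for the same cell. The next two lemmas control this competition.

Both lemmas hold conditionally on any $X,X'$ and use only the random numberings. Suppose that we reach a node whose outgoing arc has not yet been revealed. That arc is then uniform among the outgoing arcs of its line not yet assigned to a node, and at most one of these leads to any prescribed line. The same is true with the directions reversed.

**5.3 Lemma.** *The following holds with probability at least $1-e^{-cQ^3}$. For every line $u$ and every integer $1\le d\le N$, each interval $I$ contains at most $CQ^3(1+|I|/d)$ nodes $y$ which have $\deg y\ge d/2$ and a neighbour on $u$.*

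**Proof.** We may assume $d\ge8$. Follow a cycle from a fixed node through $\lfloor d/4\rfloor$ nodes, stopping if it closes. At a node with $\deg y\ge d/2$, the conditional probability of going to $u$ is at most $4/d$. This happens $Q^3$ times with probability at most
$$\binom{\lfloor d/4\rfloor}{Q^3}(4/d)^{Q^3}\le\frac1{(Q^3)!}.$$
Sum over starting nodes, directions, $u$ and $d$, and cut longer intervals into short ones. $\square$

Fix a level $j<J$ and write $t=t_j$. For crossing lines $u,u'$, let the *load* of $(u,u')$ be the number of ordered admissible pairs $(x,y)$ at distance at most $t$ such that $x$ lies on $u$ and $y$ has a neighbour on $u'$. Let $\Pi_j(u)$ be the set of lines $u'$ for which this load exceeds $t^{1.3}$.

The cell formed by $u$ and $u'$ is *congested at level $j$* if $u'\in\Pi_j(u)$ or $u\in\Pi_j(u')$. Among the admissible pairs at distance at most $t$, the number whose frame contains a given uncongested cell is at most
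$$2t^{1.3}+4t\le3t^{1.3}. \tag{5.4}$$

**5.5 Lemma.** *The following holds with probability at least $1-e^{-cQ^3}$. For every level $j<J$, every interval $I$ with $|I|\le t_j$ and every line $u$, each of these two numbers is at most $2|I|t_j^{-0.2}+4Q^3$:*

(a) *the number of $y\in I$ with $\deg y\ge\frac12\deg u$ which have a neighbour on a line of $\Pi_j(u)$;*

(b) *the number of $y\in I$ which have a neighbour on a line of $\Pi_j(u')$, where $u'$ is the line of $y$.*

**Proof.** Let $\mathcal A$ be the event of Lemma 5.3, and put $t=t_j$ and $M=Q^3$. Fix the first node of $I$ and the length $l$, where $2M\le l\le t$. By symmetry it suffices to consider successors in place of neighbours, and to prove half of the stated bound.

For $y\in I$, let $u_y=u$ in case (a), and let $u_y$ be the line of $y$ in case (b). Put $d_y=\deg u_y$. Call $y$ *bad* if $\deg y\ge d_y/2$ and its successor lies on a line of $\Pi_j(u_y)$.

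On $\mathcal A$, every load of a pair $(u_y,u')$ is at most $CQ^3(d_y+t)$. Since $t\ge Q^{300}$, a bad node then satisfies
$$\deg y\ge d_y/2\qquad\text{and}\qquad d_y>tQ^4. \tag{5.6}$$

Select $M$ of the $l$ positions uniformly at random. For each selected node $y$ satisfying (5.6), send out an independent *probe*. It starts at a uniformly random node on $u_y$ and moves along its cycle by a uniformly random signed number of steps, of absolute value at most $t+1$.

Put $W_y=d_y$ if the probe avoids $I$ and ends on the line of the successor of $y$. Put $W_y=0$ in all other cases. Let $W$ be the product of the $W_y$ over the selected nodes, with $W=0$ if the cycle has fewer than $l$ nodes. We estimate $W$ from both sides.

First reveal $I$ node by node, and reveal each probe just before the outgoing arc of its node $y$. If a probe has already visited $y$, then $W=0$. Otherwise at most $l+M(t+2)\le d_y/4$ nodes have been revealed. So the successor lies on the required line with conditional probability at most $4/d_y$. Hence $EW\le4^M$.

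Next fix $\omega\in\mathcal A$ and a bad node $y$ with successor on $u'$. More than $t^{1.3}$ pairs $(x,y')$ contribute to the load of $(u_y,u')$. At most $3t+2$ nodes $x$ are within distance $t+1$ of $I$. By Lemma 5.3 and (5.6), each of them occurs in at most $CQ^3$ of these pairs.

Each of the remaining pairs, of which there are at least $t^{1.3}/2$, determines a successful probe. A probe arises from at most two pairs. Thus $E(W_y\mid\omega)\ge ct^{0.3}$.

If $\omega$ has more than $lt^{-0.2}+2M$ bad nodes, all selected nodes are bad with probability at least $(t^{-0.2}/2)^M$. Then $E(W\mid\omega)\ge(ct^{0.1})^M$. The probability of such an $\omega\in\mathcal A$ is therefore at most $(Ct^{-0.1})^M\le e^{-M}$. A union bound over the $N^C$ choices completes the proof. $\square$

**Proof of Proposition 5.2.** Outside an event of probability $e^{-cQ^3}$, the configuration satisfies Lemmas 5.3 and 5.5, and also the conclusion of Lemma 3.5(b) for every test family. Fix such an $\omega$.

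Let $\Gamma$ be a group at level $j$. Put $t=t_j$, and suppose that $|\Gamma|\ge t^{0.9}$. A split increases the number of intervals of a group by at most one. So $\Gamma$ is a union of at most $R+1$ intervals of one run.

*Step 1: There are many balanced sites.* Among any $2Q$ consecutive nodes, one has a good wedge. Otherwise the cells along this path would alternate between $p_{ij}>3/4$ and $p_{ij}<1/4$. In one of the two directions, the class number of the row would then increase strictly at each of the $Q$ column nodes. This contradicts (R1).

Choose at least $|\Gamma|/(6Q)$ disjoint blocks of $3Q$ consecutive nodes in $\Gamma$. In the middle $2Q$ nodes of each block, choose a good wedge. Its *signature* consists of its type and the three numbers $\lfloor\log_2\deg u\rfloor$ for its lines $u$. By (R1) there are at most
$$2(Q+Q^2)(1+\log_2N)^3\le Q^4$$
signatures. Among any $Q^6$ blocks, therefore, $Q^2$ have the same signature.

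If two of these wedges share a line, we have a site with both nodes on that line. If not, they form a test family, and the centre nodes of two of them form a site. In either case two of the $Q^6$ blocks are joined by a site. Call the sites obtained in these two ways *candidates*.

Arrange the blocks, in their order along the run, in $2Q^6+1$ consecutive bunches of $b\ge cQ^{-7}|\Gamma|$ blocks each. Every choice of one block from each even-numbered bunch contains two blocks joined by a candidate. A given pair of blocks occurs in a fraction $b^{-2}$ of these choices. So there are at least
$$b^2\ge cQ^{-14}|\Gamma|^2 \tag{5.7}$$
candidates joining different even-numbered bunches. Each has a whole bunch on either side. It is therefore *balanced*, in the sense that both parts into which it splits $\Gamma$ have at most $(1-Q^{-7})|\Gamma|$ nodes.

*Step 2: Few candidates are congested.* Fix a level $i\le j$. Put $z=|\Gamma|t^{-0.2}+RQ^3$, and apply Lemma 5.5 at level $i$ to the intervals of $\Gamma$. By part (b), at most $Cz|\Gamma|$ candidates have a congested arc at one of their nodes.

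Now consider a candidate $\{x,y\}$ on different lines, and the chord formed by the lines of $x$ and of a neighbour $y'$ of $y$. This chord can be congested in two ways.

- The line of $y'$ belongs to $\Pi_i(u)$, where $u$ is the line of $x$. For given $x$, part (a) leaves at most $Cz$ possibilities for $y$.
- The line of $x$ belongs to $\Pi_i(u)$, where $u$ is the line of $y'$. The signatures agree, so $x$ has a neighbour $x'\in\Gamma$ with $\deg x'\ge\frac12\deg u$. For given $y$, part (a) leaves at most $Cz$ possibilities for $x'$, and hence for $x$.

Call a pair *free* if its frame contains no cell congested at any of the levels $0,\dots,j$. Summing over $i$, we see that at most $CJz|\Gamma|\le CQ^{-59}|\Gamma|^2$ candidates are not free.

*Step 3: Few free pairs are obstructed.* Fix $j$ and two intervals $I,I'$. Let $\mathcal P$ be the set of free admissible pairs at distance at most $t$ with one node in $I$ and the other in $I'$. Let $Z$ count the incidences in which the frame of a pair tested at one of the levels $0,\dots,j$ meets the frame of a member of $\mathcal P$.

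By (5.4), one draw increases $Z$ by at most $24t^{1.3}$. In a round of level $i$, only pairs at distance at most $t_i$ can be drawn, each with conditional probability at most $4t_i^{-1.8}$. Using (5.4) again, the conditional means of the increments of $Z$ add up to at most
$$C|\mathcal P|R\sum_{i\le j}t_i^{-0.5}\le CRt^{-0.5}|I||I'|.$$

If adapted increments lie in $[0,a]$ and their conditional means add up to at most $a'$, their sum $Z$ satisfies $Ee^{Z/a}\le e^{2a'/a}$. Hence, except with probability $N^Ce^{-Q^3}$,
$$Z\le CRt^{-0.5}|I||I'|+CQ^3t^{1.3}\qquad\text{for all }j,I,I'. \tag{5.8}$$

Stop the procedure, for the purpose of the analysis, if one of these bounds is exceeded. Until then, the number of free candidates of $\Gamma$ whose frame meets a tested frame is at most
$$CRt^{-0.5}|\Gamma|^2+CR^2Q^3t^{1.3}\le CQ^{-99}|\Gamma|^2.$$
A pair with a spent node either has such a frame or contains a neighbour of the anchor. At most $2|\Gamma|$ pairs are of the latter kind.

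*Step 4: Conclusion.* By (5.7), Steps 2 and 3 and (4.2), every draw produces an accepted balanced site with conditional probability at least $Q^{-15}$. No group can undergo $Q^8$ successive balanced splits, since $N^2(1-Q^{-7})^{Q^8}<1$.

By the Chernoff bound, the probability that a given node is still in a group of at least $t_{j+1}$ nodes after the $Q^{24}$ rounds of level $j$ is at most $e^{-cQ^9}$. Thus, outside an event of total probability at most $e^{-Q^2}$, the procedure never halts and ends with runs of fewer than $Q^{300}$ nodes.

Finally, different groups arising from one run lie in different pieces, and each group yields at most $R+1$ runs of the next level. So the largest number of runs in a piece grows by a factor of at most $R+1$ per level. A final piece consists of at most $(R+1)^J$ runs, possibly an anchor, and sites. $\square$

## 6. Proof of Theorems 2.5 and 2.8

In this section $\Omega'$ is any $Q$-regular reduced set. The symbols $\mu$, $\sigma$, $F$ and $\gamma_j$ refer to $T$ under the uniform law on $\Omega'$. Put $V(\theta)=\operatorname{Var}_\theta T$, so that $V'$ and $V''$ are the third and fourth cumulants of $T$ under $P_\theta$. Put also
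$$G=\sum_vb_v^2,\qquad \eta=e^{-Q^2}.$$
A cube is *small* if no piece has more than $L/8$ ordinary nodes. Since $|T|\le N^2$, an event of probability $\eta$ contributes at most 1 to each of the moments below.

**6.1 Lemma.** *For $|\theta|\le c/L$, the cube is small with $P_\theta$-probability at least $1-\eta$, and*
$$V(\theta)\le C(\sigma^2+1),\qquad |V'(\theta)|\le CL(\sigma^2+1). \tag{6.2}$$

**Proof.** Let $\theta_1\le1$ be maximal such that $E_\theta Y\ge\gamma Q^4/2$ for all test families and all $|\theta|\le\theta_1$. Proposition 5.2 applies in this range.

The indicator $f$ that four given cells of $X$ equal $\beta$ depends on at most eight signs. By Proposition 4.3,
$$\Bigl|\frac d{d\theta}E_\theta f\Bigr|=|E_\theta(Df)|\le8L+1.$$
Together with (R2), this gives $\theta_1\ge\gamma/(18L)$.

Let $|\theta|\le\theta_1$. The independence of $X$ and $X'$ gives
$$E_\theta D^2=\operatorname{Var}_\theta S=2V,\qquad\operatorname{Cov}_\theta(D^2,S)=2V',\qquad E_\theta D^4=2V''+12V^2.$$
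By (4.4), the conditional means of $D^2$, $D^4$ and $D^2S$ on a cube are, respectively,
$$G,\qquad 3G^2-2\sum_vb_v^4,\qquad Gg_0+2\sum_{\{v,v'\}}g_{vv'}b_vb_{v'}.$$
On a small cube, $\sum b_v^4\le L^2G$ and $|2\sum g_{vv'}b_vb_{v'}|\le LG$. Therefore $E_\theta G=2V$ and
$$3\operatorname{Var}_\theta G\le2V''+CL^2(V+1),\qquad |2V'-\operatorname{Cov}_\theta(G,S)|\le CL(V+1).$$

Put $\psi=V'/(V+1)$, so that $V''/(V+1)=\psi'+\psi^2$. The inequality $\operatorname{Cov}_\theta(G,S)^2\le2(V+1)\operatorname{Var}_\theta G$ now gives
$$(2|\psi|-CL)_+^2\le\tfrac43(\psi'+\psi^2)+CL^2.$$
This implies the Riccati inequality
$$\psi'\ge\psi^2-CL^2\qquad\text{on }[-\theta_1,\theta_1]. \tag{6.3}$$

Suppose that $\psi(\theta)^2>2CL^2$. Then $\psi'\ge\psi^2/2$, and this persists to the right of $\theta$ if $\psi(\theta)>0$ and to the left if $\psi(\theta)<0$. In that direction $|1/\psi|$ decreases at rate at least $1/2$. But $\psi$ is finite, so the distance from $\theta$ to the corresponding end of the interval is at most $2/|\psi(\theta)|$.

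It follows that $|\psi|\le CL$ on $[-\theta_1/2,\theta_1/2]$. Integration gives (6.2). $\square$

By (6.2), $Ee^{\theta(T-\mu)}\le C$ for $\theta=\pm c/(\sigma+L)$. For use in Section 7 we note the consequence
$$E(T-\mu)^4\le C(\sigma+L)^4. \tag{6.4}$$

Now put $\varepsilon=L/\sigma$, and suppose that $\varepsilon Q$ is smaller than a suitable absolute constant. Let
$$M(z)=E\exp\{z(T-\mu)/\sigma\}.$$
For real $x,y$ with $|x|\le Q$, and with $\theta=x/\sigma$, Proposition 4.3 gives
$$\frac{|M(x+iy)|^2}{M(x)^2}=E_\theta e^{iyD/\sigma}=E_\theta\prod_v\cos(yb_v/\sigma).$$
We have $e^{-u^2}\le\cos u\le e^{-u^2/2}$ for $|u|\le1$. So for $|y|\le1/\varepsilon$,
$$E_\theta e^{-y^2G/\sigma^2}-2\eta\le\frac{|M(x+iy)|^2}{M(x)^2}\le E_\theta e^{-y^2G/(2\sigma^2)}+\eta. \tag{6.5}$$

By Jensen's inequality and (6.2), the left side is at least $e^{-Cy^2}-2e^{-Q^2}$. Hence $M$ has no zero in a disc $|z|\le cQ$. On this disc $\log|M(z)|\le\log M(\operatorname{Re}z)\le CQ^2$. The Borel–Carathéodory inequality for Taylor coefficients yields
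$$|\gamma_j|/j!\le(C/Q)^{j-2},\qquad j\ge3. \tag{6.6}$$

Put $\lambda(z)=\log M(z)-z^2/2$. Choose $\rho=cQ$ so small that (6.6) gives $|\lambda(z)|\le|z|^2/4$ for $|z|\le\rho$, and that $C\rho/Q\le1/2$ with the constant of (6.6). For $\rho\le|y|\le1/\varepsilon$, the two sides of (6.5) with $x=0$ give
$$|M(iy)|^2\le E_0e^{-\rho^2G/(2\sigma^2)}+\eta\le|M(i\rho/\sqrt2)|^2+3\eta\le Ce^{-cQ^2}. \tag{6.7}$$

Next we transfer the bound on $V'$ from the real to the imaginary axis. Let $p$ be the Taylor polynomial of $\lambda(z)/z^3$ of degree $d=\lceil3\log N\rceil$. By (6.6), its error on $|z|\le\rho$ is at most $2^{-d}\le N^{-2}\le\varepsilon$. By (6.2), $|\lambda(x)|\le C\varepsilon|x|^3$ on $[-\rho,\rho]$, so that $|p|\le C\varepsilon$ there.

Bernstein's inequality for the growth of a polynomial off an interval gives
$$|p(iy)|\le e^{d|y|/\rho}\max_{[-\rho,\rho]}|p|.$$
Since $dQ^{1/2}/\rho\le C$, we get $|\lambda(iy)|\le C\varepsilon|y|^3$ for $|y|\le Q^{1/2}$. In this range, therefore,
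$$|M(iy)-e^{-y^2/2}|\le C\varepsilon|y|^3e^{-y^2/4}.$$
For $Q^{1/2}\le|y|\le1/\varepsilon$, both characteristic functions are at most $Ce^{-cQ}\le N^{-3}$ in modulus. Esseen's smoothing inequality gives $\|F-\Phi\|\le C\varepsilon$. Thus, without any assumption on $\varepsilon$,
$$\|F-\Phi\|\le CQL/\sigma. \tag{6.8}$$

**Proof of Theorem 2.5.** The set $\Omega$ is $Q$-regular. By (5.1), $B(Q)\ge CQL$ if $K$ is large enough. So (2.6) follows from (6.8), and (2.7) from (6.6). $\square$

**Proof of Theorem 2.8.** Write $e=e_{k,A}$, and let $\hat e$ be its Fourier–Stieltjes transform. By (6.6), $\|e^{(q)}\|\le C_{k,q}$. Hence $w_q(e,\delta)\le C_{k,q}\delta^q$, which gives (2.10).

Expanding $e^{\lambda(iy)}$ and using (6.6), we obtain for $|y|\le\rho$
$$|M(iy)-\hat e(y)|\le C_kQ^{-k-1}\bigl(|y|^{k+3}+|y|^{3k+3}\bigr)e^{-y^2/4}.$$
Since $\delta\ge\varepsilon$, this and (6.7) imply
$$\int_{|y|\le1/\delta}|M(iy)-\hat e(y)|\,\frac{dy}{|y|}\le C_kQ^{-k-1}. \tag{6.9}$$

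We finish with Jackson's smoothing device. Let $\chi$ be a real Schwartz function with integral one whose Fourier transform vanishes outside $[-1,1]$. For bounded $f$ put
$$f^*(z)=\sum_{l=1}^q(-1)^{l+1}\binom ql\int f(z+l\delta y)\chi(y)\,dy.$$
Then $f-f^*=(-1)^q\int\Delta^q_{\delta y}f\,\chi(y)\,dy$. Because $w_q(f,|y|\delta)\le(1+|y|)^qw_q(f,\delta)$, we have $\|f-f^*\|\le C_qw_q(f,\delta)$.

The Fourier–Stieltjes transform of $F^*-e^*$ is $M(iy)-\hat e(y)$ times a bounded function which vanishes for $|y|>1/\delta$. Fourier inversion and (6.9) give $\|F^*-e^*\|\le C_{k,q}Q^{-k-1}$. The triangle inequality now yields (2.9). $\square$

## 7. Proof of Theorem 2.3

We fix a small fraction of the classes of rows. This breaks the matrix into parts with few classes, while it changes the law of $T$ very little.

We use the following result of Fu, Qin and Wang (2026, Theorem 5.1). For a uniformly distributed binary matrix with three rows and arbitrary feasible margins, and for every function $f$,
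$$\sum_{i=1}^3\operatorname{Var}E(f\mid X_i)\le2\operatorname{Var}f. \tag{7.1}$$
The expansion of the square in the next proof is that of Caputo (2008), as applied by Fu, Qin and Wang.

**7.2 Lemma.** *Let $U_1,\dots,U_M$ be disjoint, possibly empty sets whose union is the set of all rows. For every function $f$ on $\Omega$,*
$$\sum_{\alpha=1}^M\operatorname{Var}E(f\mid X_i,\ i\in U_\alpha)\le5\operatorname{Var}f.$$

**Proof.** We may assume $M>5$ and $Ef=0$. For a pair $\pi$ of rows, let $H_\pi$ be the identity minus the conditional expectation given all other rows. For a set $U$ of rows put $H_U=\sum_{\pi\subset U}H_\pi$. Then
$$H_U^2=\sum_{\pi\subset U}H_\pi+\sum_{\tau\subset U,\ |\tau|=3}(H_\tau^2-H_\tau)+\sum_{\pi,\pi'\subset U,\ \pi\cap\pi'=\emptyset}H_\pi H_{\pi'}. \tag{7.3}$$

Every term on the right is positive semidefinite. For the second sum, (7.1) applied conditionally on the rows outside $\tau$ shows that the nonzero eigenvalues of $H_\tau$ are at least one. In the third sum, the two projections commute.

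Let $H$ be $H_U$ for the set of all rows. By the interchange theorem of Ryser (1957), any two matrices of $\Omega$ are connected by changes of two rows at a time. So the kernel of $H$ consists of the constants, and $f=Hg$ for some $g$.

Put $H_0=\sum_\alpha H_{U_\alpha}$. The expansion of $H_0^2$ consists of some of the terms of $H^2$ in (7.3). Each term of $H^2$ occurs in $H_{U_\alpha^c}^2$ for at most $M-1$ values of $\alpha$. Hence
$$\|H_0g\|_2\le\|f\|_2,\qquad\sum_\alpha\|H_{U_\alpha^c}g\|_2^2\le(M-1)\|f\|_2^2.$$

Counting pairs gives $(M-2)H=\sum_\alpha H_{U_\alpha^c}-H_0$. Let $f_\alpha$ be the conditional expectation in the lemma. Since $H_{U_\alpha^c}f_\alpha=0$,
$$(M-3)\|f\|_2^2\le\sum_\alpha\langle f-f_\alpha,H_{U_\alpha^c}g\rangle\le(M-1)^{1/2}\|f\|_2\Bigl(\sum_\alpha\|f-f_\alpha\|_2^2\Bigr)^{1/2}.$$
Now $(M-3)^2\ge(M-1)(M-5)$ and $\|f-f_\alpha\|_2^2=\|f\|_2^2-\|f_\alpha\|_2^2$. The lemma follows. $\square$

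Combine the classes into consecutive *bands* of $Q$ classes each, the last band possibly shorter. Let $U_\alpha$ be the union of the bands whose number is congruent to $\alpha$ modulo $Q$. Choose $\alpha\in\{1,\dots,Q\}$ uniformly and independently of $X$.

Let $\xi$ consist of $\alpha$ and the rows of $X$ in $U_\alpha$. Given $\xi$, the other rows are uniformly distributed on a reduced set $\Omega_\xi$. By Lemma 7.2,
$$\operatorname{Var}E(f\mid\xi)\le5Q^{-1}\operatorname{Var}f. \tag{7.4}$$

**7.5 Lemma.** *With probability at least $1-e^{-cQ}$, the set $\Omega_\xi$ is $Q^2$-regular.*

**Proof.** Apply Lemma 3.5(a) with $Q^2$ in place of $Q$. By Markov's inequality and a union bound, $P(Y\le2\gamma Q^8\mid\xi)\le1/2$ for all test families, except with probability $e^{-cQ^8}$. This gives (R2).

By Lemma 3.3, except with probability $N^3(16/17)^{\lfloor Q/3\rfloor}\le e^{-cQ}$, we have $X_k\subset X_i$ whenever a whole band lies between the rows $i<k$. Assume this, and consider one of the deleted bands. Let $U$ and $U'$ be the sets of remaining rows before and after it, and put $Z=\bigcup_{k\in U'}X_k$.

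The matrix $X$ has only ones on $U\times Z$ and only zeros on $U'\times Z^c$. The number of ones in $U\times Z$ minus the number in $U'\times Z^c$ is determined by the margins of $\Omega_\xi$. For $X$ it has the largest possible value $|U||Z|$. So every matrix of $\Omega_\xi$ agrees with $X$ on these two blocks.

Two such matrices can differ only within $U\times Z^c$ and $U'\times Z$. Hence no component of their difference meets both $U$ and $U'$. Every component therefore meets at most $Q-1$ bands, which gives (R1). $\square$

Now let $L=L(Q^2)$. We may assume $\sigma\ge L$, since otherwise (2.4) is trivial. Let $\mu_\xi$ and $\sigma_\xi^2$ be the conditional mean and variance of $T$, and put
$$W=E\{(T-\mu)^2\mid\xi\}=\sigma_\xi^2+(\mu_\xi-\mu)^2,\qquad m_4=E(T-\mu)^4.$$

If $\Omega_\xi$ is $Q^2$-regular, (6.4) gives $E\{(T-\mu)^4\mid\xi\}\le C(W^2+L^4)$. The other values of $\xi$ contribute at most $CN^8e^{-cQ}\le1$ to $m_4$. By (7.4),
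$$m_4\le C(EW^2+L^4)\le C\sigma^4+CQ^{-1}m_4.$$
Since $Q$ is large, $m_4\le C\sigma^4$. Two more applications of (7.4) give
$$E|W-\sigma^2|\le CQ^{-1/2}\sigma^2,\qquad E(\mu_\xi-\mu)^2\le5Q^{-1}\sigma^2.$$
Thus the variable
$$\zeta=\frac{|\mu_\xi-\mu|}\sigma+\frac{|\sigma_\xi^2-\sigma^2|}{\sigma^2}$$
satisfies $E\zeta\le CQ^{-1/2}$.

Suppose that $\Omega_\xi$ is $Q^2$-regular and $\zeta\le1/2$. By (6.8), the conditional law of $T$ is within Kolmogorov distance $CQ^2L/\sigma$ of the normal law with parameters $\mu_\xi,\sigma_\xi^2$. The latter is within $C\zeta$ of the normal law with parameters $\mu,\sigma^2$. Averaging over $\xi$, we obtain
$$\|F_A-\Phi\|\le CQ^2L/\sigma+CE\zeta+P(\zeta>1/2)+e^{-cQ}\le CQ^{-1/2}+CQ^2L(Q^2)/\sigma.$$
By (5.1), $CQ^2L(Q^2)\le B(Q)$ if $K$ is large enough. This proves Theorem 2.3. $\square$
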